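\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pyk}{\mathbf{Pyk}}
\newcommand{\VD}{\mathbf{VD}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\solid}{\mathbf{Solid}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\iExt}{\underline{\Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
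\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{subclaim}{Claim}[theorem]
\newtheorem*{quotthm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{\textbf{Derived Automatic Continuity in the Solovay Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannister and Basak constructed an exact functor $\Lambda$ from $\kappa$-pyknotic abelian groups to the definable abelian groups of the Solovay model. We prove that $\Lambda$ preserves $\Ext^n(A,M)$ for every $n$ and every pyknotic $M$, whenever $A$ is solid, locally compact, or a product of completely metrisable groups. In particular, the unbounded derived category of solid abelian groups embeds fully faithfully into the derived category of the Solovay topos. We also identify, in all degrees, the internal $\Ext$ groups of the Solovay model from a compactly generated group to a discrete one.
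\end{abstract}

\section*{Foreword}

This paper does homological algebra in a model of set theory, and is meant to be readable from either subject. On the set theoretic side we need only the standard analysis of the Levy collapse, as in Jech \cite[Chapter 26]{jech}. On the algebraic side we use derived categories of sheaves, the method of acyclic models, and a few results from Scholze's lectures \cite{condensed,analytic}, which are recalled where they are needed. Pyknotic objects always live in the ground model, and are never recomputed in a forcing extension.

\section{Introduction}

Condensed sets \cite{condensed} and their variant the pyknotic sets \cite{pyk} are closely related to forcing. Bergfalk--Lambie-Hanson--\v{S}aroch \cite{WPCM} used this relationship to reprove Clausen--Scholze's solution of the condensed Whitehead problem (see also Unger--Wei \cite{UW}). Bannister and Basak \cite{BB} then expressed it as a geometric morphism $\VD\to\pyk$, where $\VD$ is the topos of those sets of the Solovay model that are definable from ground model parameters. Its inverse image functor $\Lambda$ takes $\R$ to the reals of the Solovay model, and takes $\Z^I$ to the group of sequences bounded by a ground model function. They obtained two pieces of evidence that $\Lambda$ remembers topology, although the objects of $\VD$ carry none.

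\begin{quotthm}[{Bannister--Basak \cite[Lemma 4.2 and Theorem 5.1]{BB}}]
The following hold in the Solovay model.
\begin{itemize}
\item For $|I|<\kappa$, each homomorphism $\Lambda(\Z^I)\to\Z$ depends on finitely many coordinates. Thus $\Lambda$ is fully faithful on the groups $\Z^I$.
\item Each abelian extension of $\R$ by $\Z$ splits. Thus $\iExt^1_\VD(\R,\Z)=0$.
\end{itemize}
\end{quotthm}

\noindent They leave open whether the second statement can be carried back to $\pyk$, and ask whether the Solovay model can be used to compute other derived functors \cite[Section 5 and Question 6.3]{BB}. Our main result is that it computes all $\Ext$ groups out of the usual complete groups, with no hypothesis on the coefficients.

\begin{mainthm}\label{A}
Let $A$ be a solid abelian group, a locally compact abelian group, or a product of completely metrisable abelian groups. More generally, let $A$ be any complex built from these by shifts, cones and direct sums. Then for every $M\in D(\Ab_\pyk)$, the functor $\Lambda$ induces an isomorphism
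\[
R\Hom_\pyk(A,M)\xrightarrow{\ \sim\ }R\Hom_\VD(\Lambda A,\Lambda M).
\]
In particular, $\Lambda\colon D(\solid)\to D(\Ab_\VD)$ is fully faithful.
\end{mainthm}

This covers all Polish abelian groups and all Banach and Fr\'echet spaces. There is no bound on the size of $A$, and $M$ may be an unbounded complex of groups that are not topological at all. Some hypothesis on $A$ is necessary: the conclusion fails for $\Q$ with its usual topology, and for the free pyknotic group on any infinite Stone space of size $<\kappa$. The analogue for internal homs is false in general too, but it holds in a range containing the computation of Bannister and Basak.

\begin{mainthm}\label{B}
Let $A$ be a compactly generated locally compact abelian group of size $<\kappa$, and let $N$ be a discrete abelian group. For every $n$, the group $\iExt^n_\pyk(A,N)$ is discrete, and the natural map
\[
\Lambda\iExt^n_\pyk(A,N)\to\iExt^n_\VD(\Lambda A,N)
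\]
is an isomorphism. In particular, $\iExt^n_\VD(\R,N)=0$ for all $n$.
\end{mainthm}

\noindent As $\Lambda$ does not change discrete groups, the vanishing of $\iExt^1(\R,\Z)$ in either topos implies its vanishing in the other.

In degree zero, Theorem \ref{A} belongs with the automatic continuity theorems of Pettis \cite{pettis} and Blass \cite{blass}. In degree one, Kanovei--Reeken \cite{KR} and Richter \cite{richter} showed that Borel extensions of $\R$ and $\R^d$ by countable groups split. In higher degrees, the nearest results we know are those of Austin--Moore \cite{AM}, who regularise measurable cocycles of locally compact groups with values in various classes of Polish modules.

The proof adapts three known ideas. The first is that mutually generic filters have only definable information in common, which drives \cite[Section 5.1]{BB} and much of Larson--Zapletal \cite{LZ}. The second is Talagrand's description of comeagre sets \cite{talagrand}, used to split a measurable map into continuous pieces as in Veli\v{c}kovi\'c \cite{velickovic}. The third is Clausen--Scholze's practice of proving exactness with uniform norm bounds at finite levels \cite{condensed,analytic}. We turn the first two into explicit chain homotopies, valid in every degree, and these supply the bounds required by the third.

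Section \ref{prelims} fixes the setting. Section \ref{point} computes the cohomology of the topos $\VD$, and section \ref{products} applies Baire category to cocycles on infinite products. Theorem \ref{A} and the counterexamples occupy section \ref{comparison}, and Theorem \ref{B} is proved in section \ref{internal}. Two simplicial lemmas are deferred to the appendix.

\section{Preliminaries}\label{prelims}

\begin{defn}[conventions]
We fix the following.
\begin{itemize}
\item $V$ satisfies ZFC, $\kappa$ is inaccessible, and \textbf{small} means of size $<\kappa$.
\item $G$ is $V$-generic for $\K=\Coll(\omega,{<}\kappa)$, and $W=V(\R)\subseteq V[G]$ is the Solovay model.
\item \textbf{Definable} means definable in $V[G]$ from parameters in $V$. The category $\VD$ consists of the definable sets of $W$ and the definable maps between them.
\item For a small poset $\P\in V$, $\Gen(\P)$ is the set of $V$-generic filters on $\P$ in $V[G]$.
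\item $\pyk$ is the topos of sheaves on small Stone spaces, or equivalently on small extremally disconnected ones. We identify a Hausdorff space or group with the sheaf it represents.
\item $D(-)$ is the unbounded derived $\infty$-category, and $\iHom$, $\iExt$ are internal. For a simplicial or semisimplicial object $Y$, $\Z[Y]$ is its unnormalised chain complex.
\end{itemize}
\end{defn}

\subsection{The Model and the Functor}

\begin{fact}[{Solovay \cite{solovay}; see also \cite[Chapter 26]{jech}, \cite[Section 2]{BB}}]\label{solovay}\leavevmode
\begin{enumerate}
\item $W$ satisfies ZF$+$DC. Each of its elements is definable from a real, and it contains each of its subsets that is definable from a real. Each $E\in\VD$ is the image of a definable partial map on $Z\times\R$, for some $Z\in V$.
\item If $g\in\Gen(\P)$, then $V[G]$ is a $\K$-generic extension of $V[g]$ with the same Solovay model. Every real lies in such a $V[g]$.
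\item If $g\in\Gen(\P)$ has a definable property, then there is $p\in g$ such that every $g'\in\Gen(\P)$ containing $p$ has that property. Definable subsets of $V$ belong to $V$.
\end{enumerate}
\end{fact}

\begin{fact}[{Bannister--Basak \cite[Section 3 and Appendix B]{BB}}]
$\VD$ is a Grothendieck topos whose exponentials are the function sets $\Map(X,X')$ of $W$. There is a functor $\Lambda\colon\pyk\to\VD$, preserving colimits and finite limits, which takes a small Stone space, naturally, to the set of ultrafilters in $W$ on its ground model algebra of clopen sets.
\end{fact}

By reflection, a diagram in $\VD$ indexed in $V$ is a single definable object, so its limit and colimit are the ones computed in $W$. Exactness in $\Ab_\VD$ is therefore exactness of the underlying groups. The global sections $\Gamma F$ are the definable elements of $F$, and $H^n(\VD,-)$ denotes the derived functors of $\Gamma$. The functor $\Lambda$ fixes discrete sets, and takes a small product of finite sets to the same product computed in $W$.

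\subsection{Choosing Generically}

The next two lemmas are versions of Solovay's uniformisation argument.

\begin{lemma}\label{choice}
Let $\pi\colon E\to\Gen(\P)$ be a surjection in $\VD$. There are a small poset $\P'$ and a definable $s\colon\Gen(\P\times\P')\to E$ with $\pi s(g,h)=g$.
\end{lemma}
\begin{proof}
Let $e$ be a definable partial map from $Z\times\R$ onto $E$. By Fact \ref{solovay}(2) and homogeneity, $\P\times\K$ forces that $\pi e(z,r)=\dot g$ for some $(z,r)$. By the maximal principle and the $\kappa$-chain condition, there are $\P\times\P'$-names $\dot z,\dot r$ for such a pair, where $\P'=\Coll(\omega,{<}\lambda)$ and $\lambda<\kappa$. For any $(g,h)\in\Gen(\P\times\P')$, the model $V[G]$ is an extension of $V[g,h]$ by the remainder of $\K$. So we may let $s(g,h)$ be the value of $e$ at the interpretation of $(\dot z,\dot r)$.
\end{proof}

\begin{lemma}\label{baire}
In $W$, let $X$ be a countable product of non-empty finite sets.
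\begin{enumerate}
\item Any surjection onto $X$ has a section over a comeagre set.
\item Any map from $X$ to a set in $V$ has a locally constant restriction to a comeagre set.
\end{enumerate}
\end{lemma}
\begin{proof}
After replacing $V$ by some $V[g]$, we may assume that all the data are definable and that the poset $\P$ of basic open sets of $X$ is in $V$. Then $\Gen(\P)$ is a comeagre subset of $X$, and (2) follows from Fact \ref{solovay}(3). For (1), apply Lemma \ref{choice} over $\Gen(\P)$ and fix $h\in\Gen(\P')$. The section $x\mapsto s(x,h)$ is defined at every $V[h]$-generic point.
\end{proof}

\subsection{Two Homotopies}

A \textbf{formal map} is a formal integer combination of maps, its \textbf{terms}. Its \textbf{weight} is the sum of the absolute values of the coefficients. Formal maps compose bilinearly and act on any presheaf of abelian groups. An example is the boundary $\partial=\sum(-1)^id_i$, which acts as the coboundary $\delta$. The following two lemmas are proved in the appendix.

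\begin{lemma}\label{theta}
Fix $n\ge0$. For $k\le n$ there are formal maps $\theta_k\colon Y_k\to(\Delta^n\times Y)_k$, given for all simplicial sets $Y$ by one formula
\[
\theta_k(y)=\sum_t m_t\,(\sigma_t,\alpha_t^*y),\qquad \sigma_t\colon[k]\to[n]\text{ injective},
\]
such that $\theta_0(y)=(0,y)$ and $\partial\theta_k=\theta_{k-1}\partial$. In degrees $\le n$, $\theta$ is naturally chain homotopic to the inclusion $\iota$ of $\{0\}\times Y$.
\end{lemma}

A simplicial set is \textbf{reduced} if it has exactly one vertex. If $Y=Y^0\times\dots\times Y^n$, call a map $Y_j\to Y_k$ \textbf{elementary} if, for each $l$, its $l$-th component is either constant or of the form $y\mapsto\alpha^*y^l$ for a simplicial operator $\alpha$.

\begin{lemma}\label{cylinder}
Let $Y=Y^0\times\dots\times Y^n$ with each $Y^l$ reduced, and let $s\in Y_n$. There are formal maps $\phi\colon Y_n\to Y_n$, $H\colon Y_n\to Y_{n+1}$ and $H'\colon Y_{n-1}\to Y_n$ with elementary terms such that
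\[
\id-\phi=\partial H+H'\partial,
\]
and each term of $\phi$ has, for some $l$, its $l$-th component constant with value $s^l$. For $n=0$ the summand $H'\partial$ is absent.
\end{lemma}

\section{The Cohomology of a Point}\label{point}

A \textbf{seminorm} on an abelian group is a symmetric subadditive function to $[0,\infty)$ vanishing at $0$. Given a family $(N_j)_{j\in J}\in V$ of seminormed groups, write $\ell^\infty_W(N_j)\in\Ab_\VD$ for the group of all sequences $x\in W$ with $x_j\in N_j$ and $\|x\|=\sup_j\|x_j\|<\infty$. This section establishes the following.

\begin{theorem}\label{pointthm}\leavevmode
\begin{enumerate}
\item The functors $H^n(\VD,-)$ commute with directed colimits.
\item $H^n(\VD,\ell^\infty_W(N_j))=0$ for $n>0$, and $\Gamma\ell^\infty_W(N_j)$ is the group of bounded sequences in $V$.
\end{enumerate}
\end{theorem}

\subsection{Mutually Generic Tuples}

For $\lambda<\kappa$ put $\P_\lambda=\Coll(\omega,{<}\lambda)$ and $E^\lambda_k=\Gen(\P_\lambda^{k+1})$, the set of mutually generic $(k+1)$-tuples. Deleting entries makes $E^\lambda$ a semisimplicial object of $\VD$, and restricting filters gives maps $\rho\colon E^\mu\to E^\lambda$ for $\lambda\le\mu$.

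We will use the \textbf{absorption} property of the collapse. If $\mu>\max(\lambda,|\P'|,\omega)$, then $\P'$ embeds completely in the completion of $\Coll(\omega,[\lambda,\mu))$. So each $y\in\Gen(\P_\mu)$ definably yields some $y'\in\Gen(\P')$, and for $(y_0,\dots,y_k)\in E^\mu_k$ the filters $\rho y_0,y_0',\dots,\rho y_k,y_k'$ are mutually generic.

For a presheaf $P$ of abelian groups on $\VD$, define a cochain complex by
\[
\check C^k(P)=\colim_{\lambda<\kappa}P(E^\lambda_k).
\]

\begin{lemma}\label{cech}
For $F\in\Ab_\VD$, the complex $\check C(F)$ computes $H^*(\VD,F)$, naturally in $F$.
\end{lemma}
\begin{proof}
The functor $\check C^k$ is clearly left exact. If $F'\to F$ is surjective, then by Lemma \ref{choice} and absorption any definable $E^\lambda_k\to F$ lifts to $F'$ after increasing $\lambda$. So $\check C^k$ is exact. Next, $\Z[E^\lambda]\to\Z$ is a resolution, because a cycle involves finitely many filters and can be coned off with a filter generic over all of them. Hence $H^0\check C(F)=\Gamma F$, and $\check C(F)$ has no higher cohomology when $F$ is injective. These properties characterise the derived functors of $\Gamma$.
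\end{proof}

\subsection{Moving a Cocycle into a Cell}

The \textbf{cell} of $\bar p=(p_0,\dots,p_n)\in\P_\lambda^{n+1}$ is the set of $\bar g\in E^\lambda_n$ with $p_i\in g_i$ for all $i$. A cohomology class is determined by its values on any one cell, in the following uniform sense.

\begin{lemma}\label{cell}
For each $n$ there is a constant $K_n$ with the following property. Let $\max(\lambda,\omega)<\mu<\kappa$ and $\bar p\in\P_\lambda^{n+1}$. There are formal maps $\tau\colon E^\mu_n\to E^\lambda_n$ and $h_k\colon E^\mu_k\to E^\lambda_{k+1}$ for $k\le n$, with definable terms and weight at most $K_n$, such that each term of $\tau$ takes values in the cell of $\bar p$ and
\[
\tau-\rho=\partial h_n+h_{n-1}\partial\qquad(h_{-1}=0).
\]
\end{lemma}
\begin{proof}
Apply absorption to the part of $\P_\lambda^{n+1}$ below $\bar p$. Each $y\in\Gen(\P_\mu)$ then yields filters $y^0,\dots,y^n\in\Gen(\P_\lambda)$ with $p_i\in y^i$. For $(y_0,\dots,y_k)\in E^\mu_k$, all the $\rho y_j$ and $y_j^i$ are mutually generic. With the data of Lemma \ref{theta}, put
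\[
\tau_k(y_0,\dots,y_k)=\sum_t m_t\Big(y_{\alpha_t(0)}^{\sigma_t(0)},\dots,y_{\alpha_t(k)}^{\sigma_t(k)}\Big)\qquad(k\le n).
\]
These tuples are mutually generic since the $\sigma_t$ are injective. The $\tau_k$ commute with $\partial$ and with the augmentation. For $k=n$ every $\sigma_t$ is the identity, so the terms of $\tau=\tau_n$ land in the cell.

Writing $*$ for concatenation of tuples, define
\[
h_k(y_0,\dots,y_k)=\sum_{j=0}^k(-1)^j\,\rho(y_0,\dots,y_j)*\tau_{k-j}(y_j,\dots,y_k).
\]
Again all tuples are mutually generic. Expand $\partial h_n$, regarding the empty tuple as the boundary of a vertex. The summands in which one of the two occurrences of $y_j$ is deleted are
\[
\sum_{j=0}^n\Big(\rho(y_0,\dots,y_{j-1})*\tau(y_j,\dots,y_n)-\rho(y_0,\dots,y_j)*\tau(y_{j+1},\dots,y_n)\Big),
\]
which telescopes to $\tau-\rho$. The other summands cancel against $h_{n-1}\partial$. The weights are bounded in terms of the coefficients in Lemma \ref{theta}, which depend only on $n$.
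\end{proof}

\begin{proof}[Proof of Theorem \ref{pointthm}]
(1) Let $F=\colim F_\alpha$, and let $P$ be the kernel or the cokernel of the map of presheaves
\[
\colim_\alpha\VD(-,F_\alpha)\to\VD(-,F).
\]
By Lemma \ref{cech} it suffices to show that $\check C(P)$ is acyclic. Let $c\in P(E^\lambda_n)$ be a cocycle. We claim that, after increasing $\lambda$, it vanishes on a cell.

In the kernel case, $c$ is represented by a map to some $F_\alpha$, each value of which dies in some $F_\beta$. By Fact \ref{solovay}(3), a single $\beta$ works on a cell. In the cokernel case, Lemma \ref{choice} and absorption let us lift a representative of $c$ to $\coprod_\alpha F_\alpha$, and on a cell the lift takes values in a single $F_\alpha$. This proves the claim. Now $\tau^*c=0$ in Lemma \ref{cell}, so $\rho^*c=-\delta(h_{n-1}^*c)$.

(2) The description of $\Gamma$ follows from Fact \ref{solovay}(3). Let $c\colon E^\lambda_n\to\ell^\infty_W(N_j)$ be a definable cocycle with $n>0$. Its norm is bounded on some cell. Replacing $c$ by the cohomologous cocycle $\tau^*c$ and renaming $\lambda$, we may assume that $\|c\|\le C$ everywhere.

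For each $j$, choose in $V$ a cell on which the coordinate $c_j$ is constant. Apply Lemma \ref{cell} to each of these cells, with the same $\mu$, to obtain $\tau^j$ and $h^j$. Then
\[
\rho^*c_j=(\tau^j)^*c_j-\delta\big((h^j_{n-1})^*c_j\big),
\]
and $(\tau^j)^*c_j$ is a constant cocycle of norm at most $K_nC$. A constant cocycle of odd degree is zero, and one of positive even degree is the coboundary of the same constant. Hence $\rho^*c_j=\delta b_j$ with $\|b_j\|\le2K_nC$. The $b_j$ are uniformly definable, so they assemble into a definable cochain with values in $\ell^\infty_W(N_j)$ whose coboundary is $\rho^*c$.
\end{proof}

\section{Baire Category in Every Degree}\label{products}

\begin{defn}
A \textbf{simplicial box} is a simplicial pyknotic set $Y=\prod_{i\in I}Y^i$, where each $Y^i$ is a reduced simplicial set with finitely many simplices in each degree. It is \textbf{small} if $I$ is.
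\end{defn}

Fix a small simplicial box $Y$. In $W$ the set $I$ is countable, and $\Lambda Y_k=\prod_iY^i_k$ is a compact metrisable space. Write $\LC(Y_k,N)$ for the group of locally constant maps $Y_k\to N$, with the supremum seminorm if $N\in V$ is seminormed. Such maps depend on finitely many coordinates, so this group is the same in $V$ and in $W$.

\begin{theorem}\label{productthm}
For $F\in\Ab_\VD$, consider the cochain complex $\Map(\Lambda Y_\bullet,F)$ in $\Ab_\VD$.
\begin{enumerate}
\item The natural map $\Map(\Lambda Y_\bullet,F)\to R\iHom(\Z[\Lambda Y],F)$ is a quasi-isomorphism.
\item Its cohomology groups commute with directed colimits in $F$.
\item If $F=\ell^\infty_W(N_j)$ with $J$ small, the inclusion $\ell^\infty_W(\LC(Y_\bullet,N_j))\to\Map(\Lambda Y_\bullet,F)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

All three parts come from one vanishing statement. Work in $W$, and let $P$ be a presheaf of abelian groups on the category of the spaces $\Lambda Y_k$ and continuous maps. Call $P$ \textbf{negligible} if for every $n$ and $c\in P(\Lambda Y_n)$ there is a comeagre $D\subseteq\Lambda Y_n$ such that $f^*c=0$ for each continuous $f\colon\Lambda Y_n\to\Lambda Y_n$ with image in $D$.

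\begin{lemma}\label{negligible}
If $P$ is negligible, then $P(\Lambda Y_\bullet)$ is acyclic.
\end{lemma}
\begin{proof}
Let $c$ be an $n$-cocycle, and let $D$ be as above. We first recall Talagrand's argument \cite{talagrand}.

\begin{subclaim}
There are a partition $I=I_0\sqcup\dots\sqcup I_n$ and a point $s\in\Lambda Y_n$ such that $D$ contains every point that agrees with $s$ on some $I_l$.
\end{subclaim}
\begin{proof}
Let $D\supseteq\bigcap_mU_m$ with the $U_m$ dense, open and decreasing. We choose disjoint finite sets $F_m\subseteq I$ and partial points $s_m$ with domain $F_m$, all of whose extensions lie in $U_m$. To find $s_m$, list the finitely many partial points $t$ with domain $\bigcup_{k<m}F_k$. For each in turn, enlarge $s_m$ outside this domain until all extensions of $t\cup s_m$ lie in $U_m$. Finally let $s$ extend all the $s_m$, and choose the partition so that $F_m\subseteq I_l$ whenever $m\equiv l\pmod{n+1}$. A point agreeing with $s$ on $I_l$ lies in infinitely many $U_m$, hence in all of them.
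\end{proof}

Group the factors of $\Lambda Y$ according to this partition. This writes it as a product of $n+1$ reduced simplicial sets, to which we apply Lemma \ref{cylinder}. Elementary maps are continuous, and each term of $\phi$ has image in $D$. So $\phi^*c=0$ and $c=\delta(H'^*c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{productthm}]
(1) Let $F\to\mathcal J^\bullet$ be an injective resolution in $\Ab_\VD$. Then $R\iHom(\Z[\Lambda Y],F)$ is the total complex of $\Map(\Lambda Y_\bullet,\mathcal J^\bullet)$. By the spectral sequence of this double complex, it suffices to show that
\[
P^q(X)=H^q(\Map(X,\mathcal J^\bullet))
\]
is negligible for $q>0$. A class in $P^q(X)$ is represented by a map from $X$ to the kernel of $\mathcal J^q\to\mathcal J^{q+1}$, which is the image of $\mathcal J^{q-1}$. By Lemma \ref{baire}(1) this map lifts to $\mathcal J^{q-1}$ on a comeagre set $D$. Its pullback along any map into $D$ is then a coboundary.

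(2) Let $F=\colim F_\alpha$. We show that the kernel and cokernel of
\[
\colim_\alpha\Map(X,F_\alpha)\to\Map(X,F)
\]
are negligible. If $c\colon X\to F_\alpha$ lies in the kernel, let $\beta(x)$ be the first index, in a well-ordering from $V$, at which $c(x)$ dies. If $c\colon X\to F$ is arbitrary, use Lemma \ref{baire}(1) to choose, for comeagre many $x$, an index $\beta(x)$ and a lift of $c(x)$ to $F_{\beta(x)}$. In both cases Lemma \ref{baire}(2) makes $\beta$ locally constant on a comeagre set $D$. If $f$ is continuous with image in $D$, then by compactness $\beta f$ takes finitely many values. Passing to an upper bound of these shows that $f^*c$ is zero in the kernel or cokernel respectively.

(3) The subcomplex consists of the bounded maps with locally constant coordinates. Let $c\colon X\to F$ be any map in $W$. As $J$ is countable in $W$, there is a comeagre set $D$ on which every $c_j$, and also $\lceil\|c\|\rceil$, is locally constant. If $f$ is continuous with image in $D$, then $cf$ has locally constant coordinates, and is bounded by compactness. So the quotient presheaf is negligible.
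\end{proof}

\begin{cor}\label{colimits}
The functors $\Ext^n_\VD(\Z[\Lambda Y],-)$ commute with directed colimits.
\end{cor}
\begin{proof}
Apply Theorem \ref{pointthm}(1) and Theorem \ref{productthm}(1),(2) to the spectral sequence
\[
H^p\big(\VD,\iExt^q(\Z[\Lambda Y],F)\big)\Rightarrow\Ext^{p+q}_\VD(\Z[\Lambda Y],F).\qedhere
\]
\end{proof}

\section{Crossing the Bridge}\label{comparison}

\begin{defn}
A complex $A\in D(\Ab_\pyk)$ is \textbf{transparent} if $R\Hom_\pyk(A,M)\to R\Hom_\VD(\Lambda A,\Lambda M)$ is an isomorphism for all $M\in D(\Ab_\pyk)$.
\end{defn}

Since $\Lambda$ is exact and preserves colimits, transparent complexes are closed under shifts, cones and colimits. In particular they are closed under directed unions, and the total complex of a homological first quadrant double complex with transparent columns is transparent.

\subsection{Arbitrary Coefficients}

\begin{theorem}\label{boxthm}
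$\Z[Y]$ is transparent for every simplicial box $Y$.
\end{theorem}
\begin{proof}
We first reduce to small boxes. We may take the factors $Y^i$ from a fixed set of $2^{\aleph_0}$ representatives. Consider the partitions of $I$ into fewer than $\kappa$ pieces such that $i\mapsto Y^i$ is constant on each piece. For each such partition, the simplices that are constant on the pieces form a small box inside $Y$. A map from a small Stone space to $Y_k$ has fewer than $\kappa$ distinct coordinate functions, so $Y$ is the directed union of these small boxes.

Now let $Y$ be small. Call $M$ \textbf{good} if the comparison map is an isomorphism for the pair $(\Z[Y],M)$. Good complexes are closed under shifts and cones. A bounded below complex with good terms is good, since on both sides $\Ext^n$ depends only on the terms of degree $\le n+1$.

For a small family $(N_j)$ of seminormed groups in which all balls $(N_j)_{\le C}$ are finite, define the pyknotic group
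\[
\ell^\infty(N_j)=\bigcup_C\prod_j(N_j)_{\le C}.
\]
Its sections over a Stone space $S$ are the uniformly bounded families of locally constant maps $S\to N_j$.

\begin{subclaim}\label{c1}
$M=\ell^\infty(N_j)$ is good.
\end{subclaim}
\begin{proof}
We check that $H^q(S,M)=0$ for $q>0$ and all small Stone spaces $S$, following \cite[Lecture III]{condensed}. By Cartan's criterion \cite[Tag 03F9]{stacks}, it is enough to consider the \v{C}ech complex of a surjection $T\to S$. Write it as a cofiltered limit of surjections $T_a\to S_a$ of finite sets. Let $(c_j)$ be a cocycle of norm $\le C$. By compactness, each $c_j$ comes from a cocycle of norm $\le C$ at some finite stage. A section of $T_a\to S_a$ gives it a primitive of norm $\le C$, and these primitives form a primitive of $(c_j)$.

Hence $R\Hom_\pyk(\Z[Y],M)$ is the complex $M(Y_\bullet)$. On the other side, $\Lambda M=\ell^\infty_W(N_j)$. By Theorem \ref{productthm},
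\[
R\Hom_\VD(\Z[\Lambda Y],\Lambda M)=R\Gamma\big(\ell^\infty_W(\LC(Y_\bullet,N_j))\big),
\]
and by Theorem \ref{pointthm}(2) this is again $M(Y_\bullet)$. The comparison map sends a cochain to its reinterpretation in $W$, so under these identifications it is the identity.
\end{proof}

\begin{subclaim}\label{c2}
Let $(N_a)$ be an inverse system, over a small directed set, of seminormed groups with finite balls and homomorphisms that do not increase seminorms. Then $M=\bigcup_C\lim_a(N_a)_{\le C}$ is good.
\end{subclaim}
\begin{proof}
Let $L^k=\ell^\infty(N_{a_0})$, where the index runs over all chains $a_0\le\dots\le a_k$. Give $L^\bullet$ the usual differential
\[
\delta x(a_0,\dots,a_{k+1})=x(a_1,\dots,a_{k+1})|_{a_0}+\sum_{l\ge1}(-1)^lx(a_0,\dots,\widehat{a_l},\dots,a_{k+1}),
\]
where $|_{a_0}$ is the transition map. Then $H^0(L^\bullet)=M$. By Claim \ref{c1} it suffices to prove that $L^\bullet$ is exact in degrees $k>0$.

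Fix an ultrafilter $\mathcal U$ on the index set containing all final segments. If $x\in L^k(*)$ is a cocycle of norm $\le C$, then
\[
y(a_0,\dots,a_{k-1})=(-1)^k\lim_{a\to\mathcal U}x(a_0,\dots,a_{k-1},a)
\]
exists because balls are finite. It satisfies $\|y\|\le C$ and $\delta y=x$. Thus $\delta$ maps the compact space $\{y:\|y\|\le C,\ \|\delta y\|\le C\}$ onto the compact space of cocycles of norm $\le C$. A surjection of compact Hausdorff spaces is an epimorphism in $\pyk$, so we are done.
\end{proof}

\begin{subclaim}
Every pyknotic abelian group is good.
\end{subclaim}
\begin{proof}
If $S$ is a small Stone space with finite quotients $S_a$, then by \cite[Proposition 2.1]{analytic}
\[
\Z[S]=\bigcup_C\lim_a\Z[S_a]_{\le C}
\]
for the $\ell^1$ norms. So $\Z[S]$ is good by Claim \ref{c2}.

Let $f\colon\Z[T]\to\Z[S]$ be a homomorphism between two such groups. Consider the pairs $(a,b)$ for which $f$ descends to a map $f_{ab}\colon\Z[T_b]\to\Z[S_a]$. They form a directed set, cofinal in both coordinates, and
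\[
\ker f=\bigcup_C\lim_{(a,b)}(\ker f_{ab})_{\le C}.
\]
So $\ker f$ is good by Claim \ref{c2}. It follows that the image and the cokernel of $f$ are good.

The groups $\Z[S]$ with $S$ extremally disconnected are compact projective generators, closed under finite sums. Every pyknotic abelian group is therefore a directed colimit of such cokernels. The functors $\Ext^n_\pyk(\Z[Y],-)$ commute with directed colimits, because a hypercover of $Y_k$ resolves $\Z[Y_k]$ by compact projectives. The functors $\Ext^n_\VD(\Z[\Lambda Y],\Lambda(-))$ do so by Corollary \ref{colimits}.
\end{proof}

Thus all bounded below complexes are good. Recall that a topos is \textbf{replete} if the limit of any tower of epimorphisms surjects onto its terms. In a replete topos, each complex $M$ is the limit of its truncations $\tau^{\ge-k}M$ \cite[Proposition 3.3.3]{proetale}. The topos $\pyk$ is replete because limits and epimorphisms are detected on extremally disconnected spaces, and $\VD$ is replete because $W$ satisfies DC. Since $\Lambda$ commutes with truncation, the comparison map for any $M$ is the limit of the comparison maps for the $\tau^{\ge-k}M$. So every complex is good.
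\end{proof}

\subsection{Groups Made of Boxes}

\begin{defn}
Let $(D_i)_{i\in I}$ be discrete abelian groups. A \textbf{box} is a set $\prod_iF_i$ with $0\in F_i\subseteq D_i$ and each $F_i$ finite. A \textbf{box group} is a pyknotic subgroup of some $\prod_iD_i$ which is a directed union of boxes.
\end{defn}

Directed unions and products in $\pyk$ are computed on sections, so any product of box groups is a box group.

\begin{prop}\label{boxgroups}
Box groups are transparent.
\end{prop}
\begin{proof}
Let $A$ be a box group, and let $\B A$ be its nerve, so that $(\B A)_k=A^k$. Given a box $\prod F_i\subseteq A$, let $Y^i\subseteq\B D_i$ consist of the tuples in which every sum of consecutive entries lies in $F_i$. Then $\prod Y^i$ is a simplicial box, and $\B A$ is the directed union of these. So $\Z[\B A]$ is transparent by Theorem \ref{boxthm}, and so is $\Z[\B(A^r)]$ for every $r$.

The Breen--Deligne theorem \cite[Theorem 4.5]{condensed} gives a resolution of any abelian group object $A'$, functorial in $A'$, whose terms are finite sums of groups $\Z[A'^{\,r}]$, with multiplicities and exponents independent of $A'$. Apply it in each degree of the simplicial abelian group $\B A$. We obtain a double complex whose columns are finite sums of complexes $\Z[\B(A^r)]$. Its total complex is quasi-isomorphic to the complex associated with $\B A$, which is $A[1]$. Hence $A$ is transparent.
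\end{proof}

\begin{lemma}\label{metric}
Each completely metrisable abelian group $A$ fits into an exact sequence $0\to A'\to A'\to A\to0$ in $\Ab_\pyk$, with $A'$ a box group.
\end{lemma}
\begin{proof}
By Klee \cite{klee}, $A$ has a complete invariant metric $d$. Put $|a|=d(a,0)$. Let $A'(S)$ consist of the sequences of locally constant maps $f_n\colon S\to A$ with $\sup_S|f_n|=O(2^{-n})$. This is a box group in the product of $\omega$ discrete copies of $A$. Consider
\[
A'\xrightarrow{\ (e_n)\mapsto(e_n-e_{n-1})\ }A'\xrightarrow{\ (f_n)\mapsto\sum f_n\ }A,
\]
where $e_{-1}=0$. The first map is injective and the composite is zero. If $\sum f_n=0$, then $e_n=\sum_{k\le n}f_k=-\sum_{k>n}f_k$ defines a preimage in $A'(S)$. Finally, any continuous $f\colon S\to A$ is within $2^{-n}$ of a locally constant $g_n$, and then $f=\sum(g_n-g_{n-1})$ with $g_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
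Products are exact in $\Ab_\pyk$. So by Lemma \ref{metric} and Proposition \ref{boxgroups}, any product of completely metrisable groups is transparent. This includes $\Z^I$ and $\T^I$, where $\T=\R/\Z$.

Dualising a free resolution of its character group puts a compact abelian group $K$ in an exact sequence $0\to K\to\T^I\to\T^J\to0$, so $K$ is transparent. By the structure theorem, a locally compact abelian group is an extension of $\R^d\times D$, with $D$ discrete, by a compact group, and the quotient map has a continuous section. So it too is transparent.

Lastly, $D(\solid)$ is a full subcategory of $D(\Ab_\pyk)$, generated under shifts and colimits by the groups $\Z^I$ \cite[Theorem 5.8]{condensed}. All its objects are therefore transparent.
\end{proof}

\subsection{What Survives and What Does Not}

Taking $A=\Z$ in Theorem \ref{A} gives $R\Gamma(\VD,\Lambda M)=M(*)$ for every $M$. Combining Theorem \ref{A} with \cite[Corollary 4.9]{condensed} shows that the bounded derived category of small locally compact abelian groups embeds fully faithfully in $D(\Ab_\VD)$. The theorem also has consequences that do not mention the Solovay model, since a map of coefficients inverted by $\Lambda$ is inverted by $R\Hom(A,-)$. Here is one.

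\begin{cor}\label{countable}
Let $M$ be a countable Hausdorff abelian group, and let $M^{disc}$ be the same group made discrete. For every $A$ as in Theorem \ref{A}, the map $R\Hom_\pyk(A,M^{disc})\to R\Hom_\pyk(A,M)$ is an isomorphism.
\end{cor}
\begin{proof}
As a sheaf, $M$ is the directed union of its compact subsets. Each non-empty one is homeomorphic to a countable successor ordinal. An ultrafilter in $W$ on its clopen algebra is the point given by the least $\beta$ for which it contains $[0,\beta]$. So these spaces gain no points, and $\Lambda M^{disc}\to\Lambda M$ is an isomorphism.
\end{proof}

\begin{prop}\label{sharp}\leavevmode
\begin{enumerate}
\item The metrisable group $\Q\subseteq\R$ is not transparent, and $\Lambda$ is neither full nor faithful on $\Ab_\pyk$.
\item If $S$ is an infinite small Stone space, then $\Z[S]$ is not transparent.
\item The map $\Lambda\iHom(A,M)\to\iHom(\Lambda A,\Lambda M)$ is not surjective for $(A,M)=(\bigoplus_\omega\Z,\Z)$, nor for $(A,M)=(\T,\T^\omega)$.
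\end{enumerate}
\end{prop}
\begin{proof}
(1) We have just seen that $\Lambda$ inverts $\Q^{disc}\to\Q$. The inverse is not induced by a continuous map, and the non-zero sheaf $\Q/\Q^{disc}$ is sent to zero.

(2) The indicator function of a non-isolated point of $S$ is a definable map $\Lambda S\to\Z$ that is not induced by a continuous one.

(3) In both cases $\iHom(A,M)=\Z^\omega$. Its image under $\Lambda$ consists of the sequences bounded by a function in $V$. But every integer sequence in $W$ defines a homomorphism $\Lambda A\to\Lambda M$, and some of these sequences are not so bounded.
\end{proof}

\section{Internal Extensions}\label{internal}

By Proposition \ref{sharp}(3), neither the compact generation of $A$ nor the discreteness of $N$ can simply be dropped from Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{B}]
Fix $N$. Let $\mathcal I$ be the class of complexes $A$ for which $R\iHom(A,N)$ has discrete cohomology groups and
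\[
\Lambda R\iHom(A,N)\to R\iHom(\Lambda A,N)
\]
is an isomorphism. It is closed under shifts and cones, because discrete groups are closed under kernels, cokernels and extensions. It also contains the total complex of any homological first quadrant double complex with columns in $\mathcal I$, since each $\iExt^n$ depends on only finitely many columns.

Let $Y$ be a small simplicial box. Stone spaces have no higher cohomology with discrete coefficients \cite[Theorem 3.2]{condensed}, so $R\iHom(\Z[Y],N)$ is the discrete complex $\LC(Y_\bullet,N)$. Theorem \ref{productthm}(1),(3), applied to the single group $N$ with the zero seminorm, gives the same answer in $\VD$. So $\Z[Y]\in\mathcal I$.

\begin{samepage}
For small $I$, let $U_I=\bigcup_m\{-m,\dots,m\}^I$ be the box group of uniformly bounded integer sequences. We show that $U_I\in\mathcal I$.
\end{samepage}
For $m\ge1$ let $Y^{[m]}\subseteq\B\Z$ consist of the tuples whose consecutive sums lie in $[-m,m]$. This is the quotient, by translation, of the simplicial set of tuples of integers of diameter at most $m$. The latter is contractible: it is the union of the contractible simplicial sets of tuples from $[a,a+m]$, and adding these one at a time in order of $|a|$, each meets the union of the earlier ones in a contractible set. So all inclusions $Y^{[m]}\subseteq Y^{[m+1]}\subseteq\B\Z$ are weak equivalences.

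The complex $\LC((Y^{[m]}_\bullet)^I,N)$ is the directed colimit of the cochain complexes of finite powers of $Y^{[m]}$. Hence the restriction maps between these complexes, as $m$ varies, are quasi-isomorphisms. Since $\B U_I=\bigcup_m(Y^{[m]})^I$, in both topoi $R\iHom(\Z[\B U_I],N)$ is the limit of a tower of isomorphisms. Therefore $\Z[\B U_I]\in\mathcal I$. As $U_I^r=U_{I\times r}$, the double complex in the proof of Proposition \ref{boxgroups} gives $U_I\in\mathcal I$.

Next let $\R^I_b=\bigcup_m[-m,m]^I$. As in the presentation of the reals by power series in \cite[Lecture VI]{analytic}, there are exact sequences
\[
0\to U_{I\times\omega}\to U_{I\times\omega}\to\R^I_b\to0,\qquad 0\to U_I\to\R^I_b\to\T^I\to0.
\]
The maps of the first are given, for each $i\in I$, by $(b_n)\mapsto(b_n-2b_{n-1})$, with $b_{-1}=0$, and $(a_n)\mapsto\sum2^{-n}a_n$. It is exact in the middle because, when $\sum2^{-n}a_n=0$, the integers
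\[
b_n=\sum_{k\le n}2^{n-k}a_k=-\sum_{k>n}2^{n-k}a_k
\]
depend continuously on $a$ and are bounded by $\sup|a_k|$. Both sequences are exact on the right because the last map restricts to a surjection between suitable compact sets.

So $\Z$, $\R$ and $\T^I$ lie in $\mathcal I$, and hence so does every small compact abelian group. A compactly generated locally compact abelian group has the form $\R^a\times\Z^b\times K$ with $K$ compact, which proves the comparison. The final assertion follows from Clausen--Scholze's computation $R\iHom_\pyk(\R,N)=0$ \cite[Theorem 4.3 and its proof]{condensed}.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{A} leaves nothing to improve in the degree or the coefficients, and Proposition \ref{sharp} shows that it cannot hold for all $A$. We have not, however, determined exactly which complexes are transparent. All our examples come from Theorem \ref{boxthm}.

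\begin{quest}
Is every transparent complex built by shifts and colimits from the complexes $\Z[Y]$, with $Y$ a simplicial box?
\end{quest}

Our argument treats only abelian groups, and untwisted coefficients on their classifying spaces. The regularity theorems of \cite{AM} suggest that neither restriction is essential.

\begin{quest}
Let $H$ be a locally compact or Polish group and $M$ a pyknotic $H$-module. Does $\Lambda$ induce isomorphisms $H^n(H,M)\simeq H^n(\Lambda H,\Lambda M)$ for all $n$?
\end{quest}

\section*{Appendix}
\appendix
\section{The Homotopies}

\begin{proof}[Proof of Lemma \ref{theta}]
Let $K(n,m)\subseteq\Z[\Delta^n\times\Delta^m]$ be the subcomplex spanned by the simplices $(\sigma,\alpha)$ with $\sigma$ injective. We show by induction on $n$ that its reduced homology vanishes in degrees $<n$, for all $m$. For $n=0$ this says only that it has a vertex.

Let $n>0$. A simplex of $K(n,m)$ has at most one vertex of the form $(n,j)$, and that vertex comes last. The simplices containing no $(n,j)$ with $j<m$ span the cone on $K(n-1,m)$ with apex $(n,m)$, which has no reduced homology. The quotient by this cone is the direct sum, over $j<m$, of the augmented complexes of $K(n-1,j)$ shifted up by one. By induction this has no homology in degrees $<n$, as required.

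Now use acyclic models. Suppose $\theta_{k-1}$ has been defined, where $1\le k\le n$, and let $u_k$ be the top simplex of $\Delta^k$. Then $\theta_{k-1}\partial u_k$ is a reduced cycle of $K(n,k)$ of degree $k-1<n$. Let $\theta_k(u_k)\in K(n,k)$ be a chain with this boundary, and extend by naturality. The homotopy to $\iota$ is built by the same recursion, using that $\Delta^n\times\Delta^k$ is contractible. By the Yoneda lemma, all these natural maps and the identities between them are formal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cylinder}]
Let $e$ be the composite of the Alexander--Whitney and shuffle maps
\[
\Z[Y]\to\Z[Y^0]\otimes\dots\otimes\Z[Y^n]\to\Z[Y].
\]
By the Eilenberg--Zilber theorem, $e$ is homotopic to the identity, naturally in the $Y^l$. By the Yoneda lemma, $e$ and the homotopy are formal maps whose terms apply a simplicial operator in each component. In total degree $n$, each summand of the tensor product has a factor of degree zero. As the $Y^l$ are reduced, each term of $e_n$ therefore has some component constantly equal to the degenerate simplex $*$ at the vertex.

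For each $l$ there are three simplicial maps $\Delta^n\times Y\to Y^l$: the projection $\mathrm{pr}_l$, the constant map $*_l$, and the map $s_l(\sigma,y)=\sigma^*s^l$. Expanding multilinearly,
\[
u=\bigotimes_{l=0}^n(\mathrm{pr}_l-*_l+s_l)
\]
is a formal combination of simplicial maps $\Delta^n\times Y\to Y$, so it commutes with $\partial$. On $\{0\}\times Y$ we have $*_l=s_l$, again because $Y^l$ is reduced. Hence $u\iota=\id$.

Put $\phi=u\theta_ne_n$. The identity
\[
\id-u\theta e=(\id-e)+u(\iota-\theta)e,
\]
together with the homotopies for $e$ and $\theta$, provides $H$ and $H'$. All terms involved are elementary.

It remains to examine the terms of $\phi$. Let $f$ be a term of $e_n$, with $l$-th component constantly $*$. The only injective simplicial operator $[n]\to[n]$ is the identity, so each term of $\theta_nf$ has the form $y\mapsto(\id,\alpha^*f(y))$. After composing with such a map, $\mathrm{pr}_l$ and $*_l$ agree, and their contributions to $u$ cancel. In every remaining term the $l$-th component comes from $s_l$, and is the constant $s^l$.
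\end{proof}

\end{document}
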